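\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\L{{\mathbb L}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\I{{\mathcal I}}
\def\M{{\mathcal M}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\G{\Gamma}
\def\p{{\mathfrak p}}
\def\Ql{{\Q_\ell}}
\def\Zl{{\Z_\ell}}
\def\Gm{{\mathbb G_m}}
\def\sm{\mathrm{sm}}
\def\prol{{(\ell)}}

\newcommand\ad{\operatorname{ad}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Spec{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}

\theoremstyle{definition}
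\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Galois sections of universal curves]{Galois sections of universal pointed curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be any field of characteristic $p>0$, and let $C/K$ be the generic curve of type $(g,n)$ over $k$, with an abelian level prime to $p$. For all $g\geq3$ and $n\geq0$, we show that the fundamental exact sequence of $C/K$ has exactly $n$ conjugacy classes of sections, namely those of the tautological points. This holds for the full \'etale fundamental group and for its geometrically pro-$\ell$ quotients with $\ell\neq p$. In particular, Grothendieck's Section Conjecture holds for $C/K$. In positive characteristic it was previously known only for $n=0$.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $C$ be a smooth projective geometrically connected curve of genus at least $2$ over a field $K$, and let $\L$ be a set of primes. Replacing the geometric fundamental group by its maximal pro-$\L$ quotient gives an exact sequence
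\begin{equation}\label{eq:ses}
1\to\pi_1(C_{\bar K})^{\L}\to\Pi^{\L}_C\to G_K\to1 .
\end{equation}
If $\L$ contains every prime, the middle term is $\pi_1(C)$. A continuous splitting of \eqref{eq:ses} is called a pro-$\L$ section, and is considered up to conjugation by the kernel. A point $x$ of $C$ over $K$, or over the perfect closure of $K$, gives a section $s_x$. The section conjecture predicts that, for the full fundamental group and suitable $K$, the map $x\mapsto s_x$ is bijective.

Hain \cite{hain2} proved the conjecture for the generic unpointed curve of genus $g\geq5$ in characteristic zero. Watanabe \cite{wat} carried Hain's method to characteristic $p$. For $\ell$-power levels he determined the rational points of the generic $n$-pointed curve, and he proved the section conjecture over finite ground fields when $n=0$ and $g\geq4$. Li, Litt, Salter and Srinivasan \cite{llss} treated $n=0$ and $g\geq3$, without level, in characteristic zero or sufficiently large characteristic. Luo and Watanabe \cite{lw1} proved a non-splitting theorem in characteristic $p$ for unordered marked points. All of these results on full sections say that there are none. Recently Luo and Watanabe \cite{lw2} settled the case $n\geq1$, $g\geq3$ over fields finitely generated over $\Q$. Their passage to the full fundamental group rests on Mochizuki's theorem over sub-$p$-adic fields \cite{moc2}, which does not apply in characteristic $p$.

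We treat all $n$ in characteristic $p$, with no arithmetic hypothesis on the ground field. Suppose that $k$ is a field of characteristic $p>0$, that $m\geq1$ is prime to $p$, and that $k$ contains the $m$th roots of unity. Denote by $\M_{g,n/k}[m]$ the geometrically connected moduli stack of curves of type $(g,n)$ with a level $m$ structure. Let $K$ be its function field, let $C/K$ be the generic fiber of the universal complete curve, and let $x_1,\dots,x_n\in C(K)$ be the tautological points.

\begin{bigtheorem}\label{thm:main}
If $g\geq3$, $n\geq0$ and $\L$ contains a prime different from $p$, then every pro-$\L$ section of $C/K$ is conjugate to exactly one of $s_{x_1},\dots,s_{x_n}$.
\end{bigtheorem}

\begin{bigcorollary}\label{cor:main}
For $g\geq3$, the only points of $C$ over the perfect closure of $K$ are $x_1,\dots,x_n$, and the section conjecture holds for $C/K$.
\end{bigcorollary}

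The field $k$ may be finite or algebraically closed. Neither hypothesis of Theorem~\ref{thm:main} can be dropped. In genus $2$ the hyperelliptic conjugates of the $x_j$ are further rational points. For $\L=\{p\}$ the sequence \eqref{eq:ses} splits even when $n=0$, since $G_K$ has $p$-cohomological dimension at most $1$.

The main step is a rigidity theorem for much more general curves. Let $F$ be a finitely generated extension of $k$. The \emph{variation} of a curve $X/F$ is the transcendence degree over $k$ of its field of moduli. If $B/F$ is another curve, a pro-$\L$ section of $X$ over $F(B)$ is the same as a homomorphism $G_{F(B)}\to\Pi^{\L}_X$ over $G_F$.

\begin{bigtheorem}\label{thm:rigid}
Suppose that $X/F$ has genus at least $2$ and variation at least $2$, and that $x:B\to X$ is a nonconstant morphism of smooth projective curves over $F$. Let $s$ be a pro-$\L$ section of $X$ over $F(B)$. If $s$ and $s_x$ induce the same homomorphism
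$$G_{\bar F(B)}\to H_1(X_{\bar F},\Ql)$$
for one prime $\ell\in\L$ different from $p$, then $s$ is conjugate to $s_x$.
\end{bigtheorem}

We do not determine the sections of $C$ over an arbitrary finite extension of $K$. Theorem~\ref{thm:rigid} still applies there, but our computation on homology uses that the level is abelian.

The main difficulty is that \'etale covers of degree divisible by $p$ can acquire bad reduction over the interior of the moduli space, so that they cannot be controlled by specialization from characteristic zero. We study them by intersection theory. The key tool is the cycle class of a section, which goes back to Parshin and Mochizuki and was developed by Esnault and Wittenberg \cite{ew}; see also \cite{stix}. We extend this class to a nodal model of each cover, where it satisfies the adjunction formula. Hard Lefschetz, Keel's semi-ampleness theorem \cite{keel} and Zarhin's theorem \cite{zar} then show that it is algebraic. The Hodge index theorem, used in the spirit of Mumford \cite{mum}, identifies it with the class of a point.

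The local analysis uses fixed points on special fibers, as in \cite{hm,ps}. The computation on homology follows Hain \cite{hain2} in using the Johnson homomorphism, and follows Chen and Salter \cite{cs} in using a handle-pushing subgroup.

\section{Fundamental Groups of Degenerating Curves}

\subsection{Conventions}
Until Section~\ref{sec:proof}, the field $k$ is algebraically closed of characteristic $p$, and $\ell\neq p$ is a prime. We fix an isomorphism $\Zl(1)\cong\Zl$ over $k$. Cohomology has coefficients in $\Ql$ unless stated otherwise, and a divisor and its class are denoted by the same symbol. A \emph{function field} is a finitely generated extension of $k$. A \emph{curve} over a field is smooth, projective and geometrically connected of genus at least $2$.

For a curve $Y/K$ we write \eqref{eq:ses} with $\L=\{\ell\}$ as
$$1\to\Delta_Y\to\Pi_Y\to G_K\to1,$$
and until Section~\ref{sec:proof} a \emph{section} is a pro-$\ell$ section. There is a similar sequence for a smooth proper curve over a connected variety \cite[\S3]{wat}. The group $\Delta_Y$ is a pro-$\ell$ surface group. It is torsion free, its open subgroups have trivial centralizer, and its closed subgroups of infinite index are free. The \emph{neighborhoods} of a section $s$ are the covers of $Y$ given by the open subgroups of $\Pi_Y$ that contain $s(G_K)$.

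A \emph{family} is a projective nodal curve $f:\Y\to T$ of genus $g\geq2$ over a smooth connected $k$-variety, which is smooth outside a strict normal crossing divisor and whose fibers have no rational tails. It differs from its stable model by chains of rational curves inserted at nodes, so its relative dualizing sheaf $\omega$ is pulled back from the stable model. We denote the smooth locus of $f$ by $\Y^\sm$.

\subsection{Admissible covers}\label{sec:adm}
Let $R$ be either the strict henselization of $T$ at a geometric point, or a ring $\kappa[[t]]$ with $\kappa\supset k$ algebraically closed. Let $\Y/R$ be a nodal curve as above, smooth over $U=\Spec R[1/t_1\cdots t_r]$, where $t_1,\dots,t_r$ are part of a regular system of parameters. Taking maximal pro-$\ell$ quotients of fundamental groups gives an exact sequence
$$1\to\Delta_Y\to P\to I\to1,\qquad P=\pi_1(\Y_U)^\prol,\quad I=\pi_1(U)^\prol=\Z_\ell^r .$$
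A section over $U$ amounts to a splitting $I\to P$. Each node has an equation $uv=t^e$ with $0\neq e\in\Z_{\geq0}^r$, and we regard $e$ as a linear form on $I$.

Let $\tilde Y$ be the closed fiber of the normalization of $\Y$ in the universal pro-$\ell$ cover of $\Y_U$. The group $P$ acts on $\tilde Y$. We use the following standard consequences of log purity and the theory of admissible covers; see \cite{moc1} and \cite[\S\S1--2]{hm}.
\begin{enumerate}
\item[(A1)] $\tilde Y$ is the limit of the admissible $\ell$-covers of the closed fiber of $\Y$. It is $\F_\ell$-acyclic, that is, it has the mod $\ell$ cohomology of a point.
\item[(A2)] Removing the nodes from an irreducible component $Z$ of $\tilde Y$ gives the universal pro-$\ell$ cover of the smooth part of a component of the closed fiber. The stabilizer of any of its points is $s_w(I)$, where $w\in\Y^\sm(R)$ passes through that component. This group acts trivially on $Z$ and commutes with the stabilizer of $Z$ in $\Delta_Y$.
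\item[(A3)] The stabilizer of a point above the node $uv=t^e$ is
$$\{(a,b,\tau)\in\Z_\ell^2\times I: a+b=e(\tau)\},$$
where $a$, $b$ and $\tau$ give the action on the $\ell$-power roots of $u$, $v$ and the $t_i$.
\end{enumerate}
Points of $\tilde Y$ are geometric points, and $\Fix(\gamma)$ denotes the fixed locus of $\gamma\in P$.

\begin{lemma}\label{lem:fix}
Suppose that $\Y/R$ is stable.
\begin{enumerate}
\item If $A\subset P$ is a closed abelian subgroup, then $H^2(\tilde Y/A,\F_\ell)=0$. If $A$ has a fixed point, then $\tilde Y/A$ is $\F_\ell$-acyclic.
\item If $\gamma\in P$ has a fixed point and $Z\subset\tilde Y$ is nonempty, closed, connected and $\gamma$-stable, then $Z\cap\Fix(\gamma)$ is nonempty and connected. In particular, commuting elements that each have a fixed point have a common one.
\item If the image $\tau\in I$ of $\gamma$ satisfies $e(\tau)\neq0$ at every node, then $\Fix(\gamma)$ is empty, a single node, or a single irreducible component.
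\end{enumerate}
\end{lemma}

\begin{proof}
(1) The smooth parts of the components of the closed fiber are hyperbolic, so abelian subgroups of their pro-$\ell$ fundamental groups have infinite index. By (A2), every component of $\tilde Y/A$ therefore has degree divisible by $\ell^\infty$ over its image. This kills $H^2$. By (A1), an \'etale $\Z/\ell$-cover of $\tilde Y/A$ is given by a character of $A$ that is trivial on all stabilizers.

(2) Let $A$ be the closed subgroup generated by $\gamma$. By (1), $\tilde Y/A^\ell$ is acyclic. The cohomology of a proper curve surjects in positive degrees onto that of a closed subscheme, so $Z/A^\ell$ is acyclic too. The fixed locus of $A/A^\ell$ on $Z/A^\ell$ is homeomorphic to $Z\cap\Fix(\gamma)$. Now apply Smith's argument: a curve with a $\Z/\ell$-action and its fixed locus have the same equivariant cohomology in large degrees. Passing to the limit, the total mod $\ell$ cohomology of $Z\cap\Fix(\gamma)$ has dimension one.

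(3) By (2), $\Fix(\gamma)$ is connected if it is nonempty. If it lies in the profinite set of nodes, it is a point. Otherwise $\gamma$ acts trivially on a component $Z$, and has the form $(0,e(\tau),\tau)$ at each node of $Z$. At all sufficiently deep finite levels, $\gamma$ thus acts nontrivially on every other branch meeting the image of $Z$. That image is then a connected component of the fixed locus, and so $\Fix(\gamma)=Z$.
\end{proof}

\section{The Cycle Class of a Section}

\subsection{Construction}
Let $f:\Y\to T$ be a family with generic fiber $Y/K$, and let $s$ be a section of $Y$.

\begin{definition}
The section $s$ is \emph{smooth on $\Y$} if, for every strict henselization $R$ of $T$, the restriction of $s$ to the fraction field of $R$ is conjugate to $s_w$ for some $w\in\Y^\sm(R)$.
\end{definition}

The next proof shows that the component of the closed fiber met by $w$ depends only on $s$. We say that $s$ \emph{passes through} this component.

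\begin{proposition}\label{prop:class}
Suppose that $s$ is smooth on $\Y$. For $T$-schemes $W$ of finite type there are natural $H^\bullet(W)$-algebra homomorphisms
$$s^*:H^\bullet(\Y^\sm\times_TW)\to H^\bullet(W),$$
and there is a class $c\in H^2(\Y)$, with the following properties.
\begin{enumerate}
\item On each geometric fiber, $c$ is the class of a smooth point of the component through which $s$ passes.
\item For all $\beta\in H^\bullet(\Y)$,
\begin{equation}\label{eq:adj}
c\,\beta=c\cdot f^*s^*\beta\qquad\text{and}\qquad c\,(c+\omega)=0 .
\end{equation}
\item Let $Z\subset\Y^\sm$ be a prime divisor lying over a prime divisor $D\subset T$. Then $s^*Z=D$ if $s$ passes through $Z$ over the generic point of $D$, and $s^*Z=0$ otherwise.
\end{enumerate}
If $f$ is smooth, $s^*$ is the map induced by the section of fundamental groups over $T$, and the construction commutes with base change.
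\end{proposition}

\begin{proof}
Let $Y_i$ run over the neighborhoods of $s$. Let $\cF_i$ be the open subscheme of the normalization of $\Y^\sm$ in $Y_i$ where the map to $\Y^\sm$ is \'etale. The $\cF_i$ form an inverse system of smooth curves over $T$.

We claim that the limit of their fibers over any geometric point is acyclic. Use the notation of \S\ref{sec:adm} there, with $s=s_w$. By Abhyankar's lemma, the fiber of $\cF_i$ is finite \'etale over the fiber of $\Y^\sm$. The limit consists of the points of $\tilde Y$ above $\Y^\sm$ that are fixed by $s_w(I)$. Put $\tau=(1,\dots,1)$. On the stable model, $s_w(\tau)$ fixes a single component or a single node, by Lemma~\ref{lem:fix}(3). A chain inserted at a node $uv=t^e$, together with the two branches, consists of components with coordinates $u/t^{a'}$, where $a'(\tau)$ increases strictly from $0$ to $e(\tau)$. An element $(a,e(\tau)-a,\tau)$ fixes a smooth point of such a component only if $a=a'(\tau)$. So the limit is the smooth part of exactly one component of $\tilde Y$, and this is acyclic by (A2).

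Let $\Lambda=\Z/\ell^\nu$, and let $\pi_i:\cF_i\to T$ be the projection. The cones of the trace maps $R\pi_{i!}\Lambda(1)[2]\to\Lambda$ form an inverse system of constructible complexes. By the claim and Poincar\'e duality, the stalks of its cohomology sheaves are pro-zero. By constructibility, the systems of cohomology sheaves are themselves pro-zero. Base change and duality now give
$$H^\bullet(W,\Lambda)\xrightarrow{\ \sim\ }\varinjlim_iH^\bullet(\cF_i\times_TW,\Lambda).$$
Define $s^*$ by pulling back to the $\cF_i\times_TW$ and applying the inverse of this isomorphism. Then pass to $\Ql$-coefficients.

The diagonal $\mathsf D\subset\Y^\sm\times_T\Y$ is a Cartier divisor. Take $W=\Y$ and put $c=s^*\mathsf D$. Applying $s^*$ to the identities
$$\mathsf D\cdot p_1^*\beta=\mathsf D\cdot p_2^*\beta,\qquad\mathsf D\,(\mathsf D+p_2^*\omega)=0$$
gives (2). Over a geometric point, $s^*$ is pullback along any point of the limit of the fibers of the $\cF_i$. This gives (1). For large $i$, the divisor $Z$ pulls back on $\cF_i$ to $\pi_i^*D$ in the first case of (3), and to $0$ in the second. Finally, if $f$ is smooth, the $\cF_i$ are the finite \'etale covers of $\Y$ extending the $Y_i$. This gives the last assertion.
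\end{proof}

When $\Y$ is nonsingular, we have $f_*c=1$, so \eqref{eq:adj} gives
\begin{equation}\label{eq:push}
s^*\beta=f_*(c\beta),\qquad f_*(c\beta\beta')=s^*\beta\cdot s^*\beta',\qquad s^*c=-s^*\omega .
\end{equation}

\subsection{The dualizing sheaf}
Let $W$ be a smooth connected projective variety with a morphism to the universal stable curve of genus $g$. Suppose that its image has dimension $\nu$ and is not contained in the boundary. By Keel's theorem \cite[Thm.~0.4]{keel}, the pullback $\omega$ of the dualizing sheaf is semi-ample, and it defines a surjection $\pi:W\to Z$ with connected fibers and $\dim Z=\nu$.

\begin{lemma}\label{lem:HL}
If $\nu\geq2$, multiplication by $\omega$ is injective on $H^1(W)$. If $\nu\geq3$ and $\delta\in H^2(W)$ satisfies $\omega^2\delta=0$, then there is a dense open $Z^\circ\subset Z$ over which $\delta$ is pulled back from $Z^\circ$.
\end{lemma}

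\begin{proof}
Choose a smooth $Z^\circ$ on which the sheaves $L_b=R^b\pi_*\Ql$ are lisse. By the decomposition theorem \cite[\S\S5.4, 6.1]{bbd}, $H^j(W)$ is the direct sum of the groups $IH^{j-b}(Z,L_b)$ and of a summand that vanishes over $Z^\circ$. The decomposition is compatible with multiplication by $\omega$. By hard Lefschetz, $\omega^i$ is injective on $IH^a(Z,L_b)$ when $a+i\leq\nu$. In the first case, a class killed by $\omega$ therefore vanishes on a dense open subset of $W$, and so is zero. In the second case, only the component in $IH^2(Z,L_0)$ can survive over $Z^\circ$.
\end{proof}

\section{Ramification of Generic Sections}
Over finitely generated fields, ramification of sections is controlled by weights; see \cite{stix} and \cite[\S9]{wat}. This section gives a geometric substitute.

Let $Y$ be a curve over a function field, and let $v$ be a divisorial valuation at which $Y$ has good reduction $Y_v/\kappa(v)$. On a decomposition group at $v$, a section gives a homomorphism to $\Pi_{Y_v}$ that sends inertia into the pro-$\ell$ group $\Delta_Y$. The Kummer character of a uniformizer therefore factors it through a homomorphism
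\begin{equation}\label{eq:dec}
\Zl\times G_{\kappa(v)}\to\Pi_{Y_v}
\end{equation}
over $G_{\kappa(v)}$. The section is \emph{unramified} at $v$ if \eqref{eq:dec} kills the factor $\Zl$.

\begin{proposition}\label{prop:cent}
Let $Y$ be a non-isotrivial curve over a function field $L$, and let $s$ be a section. Then $s(G_L)$ centralizes no nontrivial element of $\Delta_Y$.
\end{proposition}

\begin{proof}
Suppose that it centralizes $\gamma\neq1$. We may replace $L$ by finite extensions. If $L$ has transcendence degree greater than $1$, choose $v$ with $Y_v$ non-isotrivial and restrict \eqref{eq:dec} to $G_{\kappa(v)}$. By induction we may assume that $L$ is the function field of a smooth projective $T$ of dimension one.

Replace $Y$ by the cover given by a small open subgroup of $\Pi_Y$ containing $\gamma$ and $s(G_L)$. Then $\gamma$ has nonzero image in $H_1(\Delta_Y,\Ql)$, and $Y$ is still non-isotrivial. We may assume that $Y$ has a stable model $\Y\to T$. The image of $\gamma$ is invariant under monodromy. Monodromy is semisimple \cite[3.4.13]{weil2}, and invariant classes in $H^1$ of the generic fiber extend to $\Y$. So there is $\xi\in H^1(\Y,\Zl)$ with $\xi(\gamma)\neq0$. After extending $L$, we can multiply $s$ by a homomorphism $G_L\to\gamma^{\Zl}$ so that $\xi\circ s=0$.

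We next make $s$ smooth on $\Y$. At a closed point of $T$, use the notation of \S\ref{sec:adm} with $r=1$, and put $\tau=s(1)\in P$. The closed subgroup $A$ generated by $\gamma$ and $\tau$ is isomorphic to $\Z_\ell^2$. If it acted freely on $\tilde Y$, then $H^2(\tilde Y/A,\F_\ell)=H^2(A,\F_\ell)$ would be nonzero, contrary to Lemma~\ref{lem:fix}(1). So some $\gamma^j\tau^a\neq1$ has a fixed point. Since $\xi$ kills all stabilizers, $j=0$, and $\gamma$ itself has no fixed point. The locus $\Fix(\tau^a)$ is stable under $\gamma$, so by Lemma~\ref{lem:fix}(3) it is a component. Hence $s$ agrees with some $s_w$, $w\in\Y^\sm(R)$, on $aI$. At a smooth fiber, $P=\Delta_Y\times I$ with $\Delta_Y$ torsion free, so $s=s_w$ on all of $I$. After a finite base change that is sufficiently ramified at the singular fibers, $s$ is smooth on $\Y$.

Let $\chi\in H^1(\Gm,\Zl)$ be the Kummer class. Then $s_\chi=\gamma^\chi s$ is a smooth section of the family $\Y\times\Gm\to T\times\Gm$. Write its class as $c+\rho\chi$, with $c\in H^2(\Y)$ and $\rho\in H^1(\Y)$. We have $s_\chi^*\xi=\xi(\gamma)\chi$. The coefficients of $\chi$ in the two identities \eqref{eq:adj}, taken with $\beta=\xi$, give
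$$\xi(\gamma)\,c=-\rho\,\xi,\qquad\rho\,(2c+\omega)=0 .$$
As $\rho^2=0$, it follows that $\rho c=0$ and then that $\rho\,\omega=0$. By Lemma~\ref{lem:HL}, $\rho$ vanishes on a resolution of $\Y$. Hence so does $c$. This is impossible, since $c$ has degree one on the generic fiber.
\end{proof}

Applying the proposition to \eqref{eq:dec} gives the following.

\begin{corollary}\label{cor:unram}
Every section is unramified at each divisorial valuation where the curve has good non-isotrivial reduction. \qed
\end{corollary}

\section{Virtual Morphisms}
Let $B$ and $Y$ be curves over a function field $F$. A \emph{virtual morphism} from $B$ to $Y$ is a continuous homomorphism $\phi:\Pi_B\to\Pi_Y$ over $G_F$ whose degree $d\in\Zl$, defined by the map $H^2(\Delta_Y)\to H^2(\Delta_B)$, is nonzero. The image $\phi(\Delta_B)$ is then open in $\Delta_Y$. We write $\phi^*$ for the map induced on geometric cohomology, and $s$ for the section of $Y$ over $K=F(B)$ defined by $\phi$.

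Choose a smooth variety $U_0$ with function field $F$ over which $B$ and $Y$ have smooth models $\B$ and $\Y_0$. The kernel of $G_F\to\pi_1(U_0)$ lifts to a subgroup of $\Pi_B$ that centralizes $\Delta_B$. Since $\phi(\Delta_B)$ has trivial centralizer in $\Delta_Y$, the map $\phi$ descends to a homomorphism over $\pi_1(U_0)$. So $\phi$ can be restricted along any morphism to $U_0$, and $s$ is smooth on $\B\times_{U_0}\Y_0\to\B$. Denote its class by
$$c^\circ\in H^2(\B\times_{U_0}\Y_0).$$
On a fiber $B_z\times Y_z$, the class $c^\circ$ has degree $1$ on $Y_z$ and degree $d$ on $B_z$, and its K\"unneth component of type $(1,1)$ is the map $\phi^*$ on $H^1$.

\subsection{Local structure}

\begin{lemma}\label{lem:dvr}
Let $L=\kappa((t))$ with $\kappa\supset k$ algebraically closed, and let $\Spec L\to\B$ be a morphism. Suppose that $B_L$ and $Y_L$ have stable reduction. Define $\tilde Y$ using the stable model, and let $\gamma\in P$ be the image under $s$ of $1\in I=\Zl$. Then $\gamma$ has a fixed point. If it fixes a node $uv=t^e$, then $\gamma=(a,e-a,1)$ with $a\in\Q$ and $0\leq a\leq e$.
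\end{lemma}

\begin{proof}
Define $\tilde B$ and $P_B$ using the minimal regular model of $B_L$. For a component $Z$ of $\tilde B$, let $\tau_Z\in P_B$ be the lift of $1\in I$ that acts trivially on $Z$. The given $L$-point specializes to the smooth locus, so $\gamma=\phi(\tau_Z)$ for some $Z$. We prove both assertions for all the elements $\phi(\tau_Z)$.

Suppose that $\gamma=\phi(\tau_Z)$ has no fixed point, and let $A$ be the closed subgroup it generates. Then $\tilde Y/A^\ell\to\tilde Y/A$ is \'etale, and it descends to $\tilde Y/P'$ for some open $P'\supset A$. On a proper curve, classes in $H^1$ with coefficients in $\F_\ell$ lift to $\Zl$. So there is a character $\xi:P'\to\Zl$ that kills all stabilizers, with $\xi(\gamma)\neq0$. Pass to the covers defined by $P'$ and $\phi^{-1}(P')$, and extend $L$ so that they have stable reduction. Then $\xi$ is a class on the stable model of $Y$.

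By the invariant cycle theorem, $\xi\circ\phi=\xi'+\mu\cdot\mathrm{pr}$, where $\xi'$ is a class on the model of $B$ and $\mathrm{pr}:P_B\to I$ is the projection. Evaluating at $\tau_Z$ shows that $\mu\neq0$. Choose an $\ell$-power root of unity $\zeta$ with $\zeta^\mu\neq1$. As $\phi$ is open, there is an $I$-equivariant injection
$$H^1(\Delta_Y,\zeta^{\xi})\hookrightarrow H^1(\Delta_B,\zeta^{\xi'})\otimes\zeta^{\mu\cdot\mathrm{pr}} .$$
The source is nonzero by its Euler characteristic. The group $I$ acts unipotently on both groups $H^1$, since they are summands of the cohomology of curves with nodal reduction. This contradicts $\zeta^\mu\neq1$, and proves the first assertion.

Call $Z$ \emph{nodal} if $\Fix(\phi(\tau_Z))$ is a single node $n(Z)$. If $Z$ is not nodal, this fixed locus is a component, and $a\in\{0,e\}$ at each of its nodes. Let $Z$ be nodal. The stabilizer of $Z$ in $\Delta_B$ commutes with $\tau_Z$, and so does $\tau_{Z'}$ for each $Z'$ meeting $Z$. Their images under $\phi$ therefore fix $n(Z)$. Let $a(Z)$ and $a(Z')$ be the first coordinates of $\phi(\tau_Z)$ and $\phi(\tau_{Z'})$ at $n(Z)$. If $Z'$ is nodal, then $n(Z')=n(Z)$. Otherwise $a(Z')\in\{0,e\}$.

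Since the model of $B$ is regular, $\tau_{Z'}\tau_Z^{-1}$ is the canonical generator of inertia at the corresponding puncture of $Z$. On a punctured curve these generators sum to zero in homology. Hence
$$\sum_{Z'}\bigl(a(Z')-a(Z)\bigr)=0,$$
where there is one term for each puncture of the image of $Z$ in the closed fiber.

Put $z_Z=2a(Z)/e-1$. Exchanging the branches at $n(Z)$ changes its sign. We obtain a finite linear system indexed by the nodal components of the closed fiber. It says that each $z_Z$ is an average of terms $\pm z_{Z'}$, where $z_{Z'}=1$ for non-nodal $Z'$.

Some component is not nodal. Otherwise $n(Z)$ would be independent of $Z$, by connectedness at each finite level. Then $\phi(\Delta_B)$ would fix a node, and so be abelian. By the maximum principle, the system therefore has nonzero determinant, and its solution is rational with $|z_Z|\leq1$.
\end{proof}

\subsection{Models}

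\begin{proposition}\label{prop:model}
There are a smooth projective variety $T$, whose function field $K'$ is finite over $K$, and a family $\Y\to T$ with generic fiber $Y_{K'}$, such that $\Y$ is nonsingular, its fibers are split, and $s$ is smooth on $\Y$.

We may require that $T$ dominate a given projective model of $K$, and that finitely many given points of $Y(\bar K)$ extend to sections of $\Y^\sm$. One $T$ can be used for finitely many virtual morphisms with source $B$.
\end{proposition}

\begin{proof}
By \cite[Thm.~4.1]{dj}, we can begin with a smooth projective $T$ carrying a stable model of $Y$, such that the complement of a strict normal crossing divisor maps to $\B$. Fix a geometric point of $T$ and use the notation of \S\ref{sec:adm}. For $\tau\in\Z_{>0}^r$, choose a local homomorphism $R\to\kappa[[t]]$ with $t_i\mapsto t^{\tau_i}$. Lemma~\ref{lem:dvr}, applied after a finite extension, shows that a power of $s(\tau)$ has a fixed point. By Lemma~\ref{lem:fix}(2), the image under $s$ of an open subgroup of $I$ has a fixed point.

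If that point is not a node, $s$ agrees on this subgroup with $s_w$ for some $w\in\Y(R)$. If it is a node $uv=t^e$, then on this subgroup
$$s(\tau)=(a(\tau),e(\tau)-a(\tau),\tau)$$
for a linear form $a$. By Lemma~\ref{lem:dvr}, $a(\tau)$ is rational and lies in $[0,e(\tau)]$ for all positive $\tau$. So $a\in\Q^r$ and $0\leq a_i\leq e_i$. Let $w$ be the point $u=t^a$. In both cases, for a suitable $N$, the point $w$ is defined over $R[t_1^{1/N},\dots,t_r^{1/N}]$ and $s=s_w$ there.

Spread $w$ out to a Kummer cover of an \'etale neighborhood. The equality $s=s_w$ persists on a dense open subset of the closure of the chosen point, because the group $I$ is constant along a boundary stratum. By noetherian induction, finitely many such points $w$ suffice for all of $T$. Let $K'$ be a finite normal extension containing the function fields of these Kummer covers, and let $w_1,\dots,w_M\in Y(K')$ be all the conjugates of these points. On any alteration of $T$ whose function field contains $K'$, the section $s$ agrees at each geometric point with one of the $s_{w_j}$. Add the given points to the list.

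By \cite[Thm.~5.8 and its proof]{dj}, after enlarging the list and altering $T$, the pointed curve $(Y;w_1,\dots,w_M)$ has a split stable model. We may again take $T$ smooth, with strict normal crossing discriminant. Giving all marked points a small weight contracts the rational tails and keeps the $w_j$ in the smooth locus \cite[Thm.~4.1]{has}. Finally, \cite[Prop.~3.6]{dj} makes the total space nonsingular by inserting chains at nodes. The $w_j$ are now sections of $\Y^\sm$, so $s$ is smooth. For several virtual morphisms, perform all the alterations before this last step.
\end{proof}

We always choose $T$ to dominate a compactification of $\B$. The class $c\in H^2(\Y)$ of $s$ then restricts over $U_0$ to the pullback of $c^\circ$.

\subsection{Algebraicity}
A class in $H^2$ is \emph{algebraic} if it is a $\Ql$-linear combination of divisor classes.

\begin{proposition}\label{prop:alg}
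If $Y/F$ has variation at least $2$, then the restriction of $c^\circ$ to $B_{\bar F}\times Y_{\bar F}$ is algebraic.
\end{proposition}

\begin{proof}
Take $\Y\to T$ as in Proposition~\ref{prop:model}. Let $\mathcal S$ be the affine variety of solutions of $c'(c'+\omega)=0$ in $H^2(\Y,\bar\Q_\ell(1))$. It contains $c$. A tangent vector $\delta$ at $c'\in\mathcal S$ satisfies $\delta(2c'+\omega)=0$. Since $(2c'+\omega)^2=\omega^2$, we get $\omega^2\delta=0$. So the linear map $c'\mapsto\omega^2c'$ is constant on each component of $\mathcal S$, and it takes finitely many values on $\mathcal S$.

All the varieties and morphisms in question are defined over a finitely generated subfield $k_0\subset k$, and $G_{k_0}$ preserves $\mathcal S$. After enlarging $k_0$, we have $\omega^2(\sigma c-c)=0$ for all $\sigma\in G_{k_0}$. The image of $\Y$ in the universal stable curve has dimension at least $3$. By Lemma~\ref{lem:HL}, the class $\sigma c-c$ is pulled back from $Z^\circ$ over a dense open $Z^\circ\subset Z$.

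Let $z\in U_0(k)$ be general, and let $B'$ be the normalization of a component of $T_z$ that dominates $B_z$. The composite $B'\times Y_z\to\Y\to Z$ factors through $Y_z$ and meets $Z^\circ$. So, for a dense open $Y_z^\circ\subset Y_z$, the restriction of $\sigma c-c$ to $B'\times Y_z^\circ$ is pulled back from $Y_z^\circ$. The maps $H^1(B_z)\to H^1(B')$ and $H^1(Y_z)\to H^1(Y^\circ_z)$ are injective. Hence the $(1,1)$ component of $\sigma c^\circ-c^\circ$ on $B_z\times Y_z$ vanishes.

Thus $\phi^*:H^1(Y_{\bar F})\to H^1(B_{\bar F})$ commutes with the Galois group of a field finitely generated over $\F_p$. Over such fields, the equivariant homomorphisms between rational $\ell$-adic Tate modules are spanned by homomorphisms of abelian varieties; this is the theorem of Tate, Zarhin and Mori \cite{zar}. So the $(1,1)$ component is algebraic, and the other two components clearly are.
\end{proof}

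\begin{proposition}\label{prop:det}
Suppose that $U_0$ is affine of dimension one, and that $c_0$ is an algebraic class on $\B\times_{U_0}\Y_0$ that agrees with $c^\circ$ on geometric fibers. Then $c^\circ$ is algebraic. If $c_0$ is the graph of a morphism $\B\to\Y_0$, then $c^\circ=c_0$.
\end{proposition}

\begin{proof}
Let $p_B$ and $p_Y$ be the projections. By the Leray spectral sequence,
$$c^\circ=c_0+\kappa,\qquad\kappa=p_B^*\kappa_B+p_Y^*\kappa_Y,$$
where $\kappa_B\in H^2(\B)$ and $\kappa_Y\in H^2(\Y_0)$ have degree zero on fibers. Moreover $\kappa^2=0$, since $U_0$ has cohomological dimension one. So \eqref{eq:adj} gives $\kappa(2c_0+\omega)=-c_0(c_0+\omega)$. Pushing forward to $\B$ and to $\Y_0$, we find that
\begin{equation}\label{eq:lin}
g\,\kappa_B+\phi^*\kappa_Y\qquad\text{and}\qquad d\,\kappa_Y+\phi_*\kappa_B
\end{equation}
are algebraic. Here $\phi^*$ and its Poincar\'e adjoint $\phi_*$ are induced by the correspondence $c_0$, so they preserve algebraic classes. Also $\phi_*\phi^*=d$, because $\phi^*$ respects cup products.

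Apply $\phi_*$ to the first class in \eqref{eq:lin} and subtract the second. This shows that $(g-1)\phi_*\kappa_B$ is algebraic. Since $g\geq2$ and $d\neq0$, it follows that $\kappa_Y$ is algebraic, and then that $\kappa_B$ is. If $c_0$ is a graph, then $c_0(c_0+\omega)=0$. Both classes in \eqref{eq:lin} then vanish, and the same computation gives $\kappa=0$.
\end{proof}

\section{Intersection Theory of Virtual Morphisms}
This section proves the following statement. The cover in it may have degree divisible by $p$.

\begin{proposition}\label{prop:key}
Let $q:Y\to X$ be a Galois \'etale cover of curves over a function field $F$, with group $G$, and suppose that $X$ has variation at least $2$. Let $y:B\to Y$ be a nonconstant morphism, and let $\phi:\Pi_B\to\Pi_Y$ be a continuous homomorphism over $G_F$. If $\phi^*q^*=y^*q^*$ on $H^1(X_{\bar F})$, then $\phi^*=(\sigma y)^*$ on $H^1(Y_{\bar F})$ for some $\sigma\in G$.
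\end{proposition}

Put $x=qy$ and $y_\sigma=\sigma y$. Cup products generate $H^2(X_{\bar F})$, so $\phi$ has degree $\deg y>0$. Thus $\phi$ and $q\phi$ are virtual morphisms. Since $X=Y/G$, the curve $Y$ has variation at least $2$, and Proposition~\ref{prop:alg} applies to $\phi$.

The conclusion can be checked on any one fiber over $U_0$. We may therefore extend $F$, and then restrict to a one-dimensional base on which $X$ is non-isotrivial. So assume from now on that $F$ is the function field of a smooth projective $T_0$ of dimension one, and that Proposition~\ref{prop:det} applies to both $\phi$ and $q\phi$.

Proposition~\ref{prop:model} gives a smooth projective surface $S\to T_0$ and nonsingular families
$$f:\Y\to S,\qquad f_X:\X\to S .$$
The sections $s$ and $qs$ are smooth on them, and the $y_\sigma$ and $x$ are sections through the smooth loci. Let $c$ and $c_X$ be the classes of $s$ and $qs$. By Proposition~\ref{prop:det} and purity, $c$ is algebraic, and $c_X-x$ is a combination of divisors lying over points of $T_0$.

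Let $\mathsf F$ be the class of a fiber of $S\to T_0$, and put
$$\psi=y_\sigma^*\omega,\qquad\psi_X=x^*\omega_{\X/S}.$$
The class $\psi$ does not depend on $\sigma$, since $G$ acts on the stable model. By Keel's theorem, $\psi$ and $\psi_X$ are nef and big, and $f_*(\omega^2)$ is numerically a positive multiple of $\mathsf F$.

Fix an embedding $\Ql\hookrightarrow\C$ and regard algebraic classes as elements of the N\'eron--Severi groups tensored with $\C$. The identities \eqref{eq:push} extend linearly to these groups.

\subsection{Heights}
For a real divisor class $\beta$ on $\Y$ of degree zero on the generic fiber, put $h(\beta)=-f_*(\beta^2)$. Call $\beta$ \emph{balanced} if it has degree zero on every component of the fiber over the generic point of every curve in $S$. Any such $\beta$ becomes balanced after adding a real vertical divisor.

\begin{lemma}\label{lem:height}
We have $h(\beta)\cdot N\geq0$ for every nef class $N$ on $S$. If $\beta$ is balanced, then $h(\beta)$ is nef. Moreover, $h(\beta)\cdot\mathsf F>0$ if $\beta$ has nonzero $(1,1)$ component over a general point of $T_0$.
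\end{lemma}

\begin{proof}
Let $D\subset S$ be an irreducible curve. Then $-h(\beta)\cdot D$ is the sum of the self-intersections of $\beta$ on the components of $f^{-1}(D)$. Each of these is a surface fibered over $D$. If $D$ is a general very ample curve, or if $\beta$ is balanced, then $\beta$ has degree zero on the fibers of each. The Hodge index theorem gives the first two assertions. The third is the Hodge index theorem on a product of two curves.
\end{proof}

\begin{lemma}\label{lem:real}
Write $c=r+ib$ with $r$ and $b$ real. Then $f_*(b\beta)=0$ for every divisor class $\beta$. In particular $s^*\beta=f_*(r\beta)$, and $b$ has zero $(1,1)$ component.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:class}(1), $c$ has degree $0$ or $1$ on each component of each fiber. So $b$ is balanced, and $h=h(b)$ is nef. Put $\rho=f_*(r\omega)$. The real part of $f_*(c^2)=-f_*(c\omega)$ gives $f_*(r^2)=-\rho-h$. Hence
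$$s^*\bar c=f_*(r^2+b^2)=-\rho-2h,\qquad s^*b=f_*(rb)-ih .$$
The intersection number $c\,\bar c\,b$ is real, and by \eqref{eq:push} it equals $s^*\bar c\cdot s^*b$. Taking imaginary parts, we obtain
\begin{equation}\label{eq:im}
h\cdot\rho=-2h^2 .
\end{equation}

Apply Lemma~\ref{lem:height} with $N=h$ and $\beta=r-\omega/(2g-2)$. This gives
$$h\cdot\Bigl(\frac{g}{g-1}\,\rho+h\Bigr)\geq\frac{h\cdot f_*(\omega^2)}{(2g-2)^2}\geq0 .$$
By \eqref{eq:im}, the left side is $-\frac{g+1}{g-1}h^2\leq0$. Therefore $h^2=h\cdot\mathsf F=h\cdot\rho=0$. By the Hodge index theorem, $h$ is a multiple of $\mathsf F$. But $\rho\cdot\mathsf F>0$, because $\phi$ has positive degree. So $h=0$.

For ample $N$, the form $-f_*(\beta\beta')\cdot N$ is positive semidefinite on real classes of fiber degree zero, and $b$ is isotropic for it. So $f_*(b\beta)=0$ when $\beta$ has fiber degree zero. In general, then, $f_*(b\beta)=(\deg\beta)\,\eta$ with $\eta=f_*(br)$. The imaginary part of $f_*(c^2+c\omega)=0$ reads $2g\,\eta=0$. This proves the first assertion. The last one follows from $h=0$ and Lemma~\ref{lem:height}.
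\end{proof}

\subsection{Two inequalities}
Put $a_\sigma=s^*y_\sigma=y_\sigma^*c$. This is a real class on $S$, by Lemma~\ref{lem:real}.

\begin{lemma}\label{lem:pos}
If $\phi^*\neq y_\sigma^*$ on $H^1(Y_{\bar F})$, then $a_\sigma\cdot\psi\geq0$.
\end{lemma}

\begin{proof}
For any divisor class $\beta$, we can compute $c\,y_\sigma\beta$ by \eqref{eq:push} or by restricting to the section $y_\sigma$. Hence
\begin{equation}\label{eq:two}
a_\sigma\cdot s^*\beta=a_\sigma\cdot y_\sigma^*\beta .
\end{equation}
Let $\beta$ be a balanced class obtained from $r-y_\sigma$ by adding a vertical divisor. Then
$$h(\beta)=-f_*\bigl((r-y_\sigma)\beta\bigr)=y_\sigma^*\beta-s^*\beta,$$
so $a_\sigma\cdot h(\beta)=0$. By Lemmas~\ref{lem:height} and \ref{lem:real}, $h(\beta)$ is nef and nonzero. The Hodge index theorem gives $a_\sigma^2\leq0$. Finally, \eqref{eq:two} with $\beta=y_\sigma$ says that $a_\sigma^2=-a_\sigma\cdot\psi$.
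\end{proof}

\begin{lemma}\label{lem:neg}
The class $a_X=(qs)^*x=x^*c_X$ equals $-\psi_X-E$ for an effective $\Q$-divisor $E$ on $S$.
\end{lemma}

\begin{proof}
Let $\E$ be the finite set of curves $D\subset S$ over whose generic point $qs$ and $x$ pass through different components. These curves lie in fibers of $S\to T_0$. For $D\in\E$, let $Z$ be the component over $D$ that is met by $x$. Then $x^*Z=D$, while $(qs)^*Z=0$ by Proposition~\ref{prop:class}(3). The analogue of \eqref{eq:two} on $\X$ gives $a_X\cdot D=0$. On the other hand $a_X\cdot\mathsf F=-\psi_X\cdot\mathsf F<0$, because $c_X=x$ over a dense open subset of $T_0$. So $\E$ contains no connected component of a fiber. By Zariski's lemma, its intersection matrix is negative definite.

The class $\delta=c_X-x$ is vertical, and it has degree zero on all components over curves not in $\E$. Thus $\delta=V+f_X^*\eta$, where $V$ is supported over $\E$. Subtracting the adjunction formulas for $c_X$ and $x$ gives
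$$\delta\,(c_X+x+\omega_{\X/S})=0 .$$
The second factor has nonzero fiber degree. Pushing forward to $S$ therefore shows that $\eta$ lies in the span of $\E$. Hence so does $x^*\delta=a_X+\psi_X$. This class has intersection number $\psi_X\cdot D\in\Z_{\geq0}$ with each $D\in\E$. The inverse of a negative definite intersection matrix of curves has nonpositive rational entries. So $-x^*\delta$ is an effective $\Q$-divisor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Over each codimension one point of $S$, the family $\X$ is a minimal regular model, so its smooth locus is the N\'eron model of its generic fiber \cite[Thm.~1.1]{lt}. Hence $q$ extends to a morphism $\Y^\sm\to\X^\sm$ over the complement $S^\circ$ of a finite set in $S$.

Over $S^\circ$ we have $s^*q^*=(qs)^*$. Indeed, the system $(\cF_i)$ attached to $s$ maps to the normalizations of $\X^\sm$ in the neighborhoods of $qs$. Every point of $\cF_i$ lies on a local section over $S$. By (A2), its image therefore lies in the \'etale locus. So the system attached to $s$ maps to the one attached to $qs$.

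On $\Y^\sm$ over $S^\circ$ we have $q^*x=\sum_\sigma y_\sigma+V$, with $V$ effective and vertical. The class $s^*V$ is effective by Proposition~\ref{prop:class}(3). Since $H^2(S)$ injects into $H^2(S^\circ)$, Lemma~\ref{lem:neg} gives
$$\sum_{\sigma\in G}a_\sigma=-\psi_X-E-s^*V .$$
Therefore $\sum_\sigma a_\sigma\cdot\psi\leq-\psi_X\cdot\psi<0$. By Lemma~\ref{lem:pos}, $\phi^*=y_\sigma^*$ for some $\sigma$.
\end{proof}

\section{Lifts of the Monodromy Representation}
We return to the generic curve $C/K$ of the introduction, with $g\geq3$ and $k$ algebraically closed. For $1\leq j\leq n$, forgetting $x_j$ identifies $K$ with $F_j(X_j)$. Here $F_j$ is the function field of $\M_{g,n-1/k}[m]$ and $X_j$ is the generic curve over it. The point $x_j$ corresponds to the identity of $X_j$.

\begin{proposition}\label{prop:mcg}
Let $s$ be a section of $C/K$. Then $n\geq1$, and for some $j$ the sections $s$ and $s_{x_j}$ induce the same homomorphism $G_{\bar F_j(X_j)}\to H_1(\Delta_C,\Ql)$.
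\end{proposition}

\subsection{Specialization}
Raising the level does not change the assertion, so assume that $\ell\mid m$ and $m\geq3$. Put $M=\M_{g,n/k}[m]$ and $\Delta=\Delta_C$. By Corollary~\ref{cor:unram} and purity, $s$ extends over $M$. It is also unramified along the divisors where two marked points collide. Since $\Delta$ has trivial center, $s$ amounts to a lift $\pi_1(M)\to\Aut\Delta$ of the outer monodromy. This lift acts trivially on $H_1(\Delta,\F_\ell)$, so its image is pro-$\ell$.

There is a Galois \'etale cover $M^\lambda$ of $\M_{g,n}$ over $\Z[1/\ell]$ that has a smooth compactification with relative normal crossing boundary; see \cite[\S4]{wat} and the references there. A finite Galois cover of $M$ of $\ell$-power degree becomes a tame cover of $M^\lambda_k$ after pullback. Tame covers, together with their descent data, lift uniquely to the Witt vectors \cite[XIII]{sga1}. We thus get a specialization map $\G_{g,n}[m]\to\pi_1(M)^\prol$ from the level $m$ mapping class group. It is compatible with monodromy and with forgetting points.

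Composing with it, $s$ and the $s_{x_j}$ give lifts
$$\rho,\ \rho_1,\dots,\rho_n:\G_{g,n}[m]\to\Aut\Delta$$
of the standard outer action. The lift $\rho_j$ is the action on the fundamental group based at the $j$th point.

\subsection{The Johnson homomorphism}
Let $H=H_1(\Delta,\Ql)$, and let $\p$ be the graded Lie algebra of the lower central series of $\Delta$, tensored with $\Ql$. It is the free Lie algebra on $H$ modulo $\theta=\sum_{i=1}^g[a_i,b_i]$, where $\langle a_i,b_i\rangle=1$ for a symplectic basis. It has trivial center \cite{ak}. An automorphism of $\Delta$ that is trivial modulo the $(i+1)$st term of the lower central series has a leading term in $\Der_i\p$. Commutators of automorphisms correspond to brackets of derivations.

We identify $\Lambda^3H$ with a subspace of $\Der_1\p$ in the usual way, so that $u\wedge\theta=\ad u$. Then $\Lambda^3H=\Lambda^3_0H\oplus\ad H$, where $\Lambda^3_0H$ is the kernel of contraction with the intersection form.

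The lift $\rho$ defines a homomorphism on the Torelli group,
$$\tau=\tau_0+\kappa:\I_{g,n}\to\Lambda^3_0H\oplus\ad H,$$
which is equivariant for $\G_{g,n}[m]$. The component $\tau_0$ is nonzero and is the same for all lifts. Write $\tau_j=\tau_0+\kappa_j$ for the homomorphism attached to $\rho_j$. By Johnson's theorem \cite{joh}, in the form \cite[\S3]{hain1}, these maps induce an isomorphism $H_1(\I_{g,n},\Ql)\cong\Lambda^3_0H\oplus H^{\oplus n}$. The image of $\G_{g,n}[m]$ in the symplectic group is Zariski dense. So Schur's lemma gives
$$\kappa=\lambda_1\kappa_1+\dots+\lambda_n\kappa_n,\qquad\lambda_j\in\Ql .$$

\begin{lemma}\label{lem:handle}
We have $\kappa\neq0$.
\end{lemma}

\begin{proof}
Cut the surface along a curve into a piece of genus $1$, containing the marked points, and a piece of genus $h=g-1$. Write $H=H'\oplus H''$ accordingly. Let $a_1,b_1,\dots,a_h,b_h$ be a symplectic basis of $H''$, and put $\theta''=\sum_{i=1}^h[a_i,b_i]$.

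Pushing the first piece around the second gives a subgroup of $\I_{g,n}$ isomorphic to the fundamental group of the unit tangent bundle of a closed surface of genus $h$. It contains lifts $\tilde a_i,\tilde b_i$ of the standard generators, and $\prod_i[\tilde a_i,\tilde b_i]$ is central in it. With a base point in the first piece, the Johnson homomorphism of the push along $u\in H''$ is, up to a common sign, $D_u=u\wedge\theta''$; see \cite[\S\S4.2, 6.6]{fm}. Explicitly, $D_u$ kills $H'$ and $\theta''$, and
$$D_u(v)=[u,v]-\langle u,v\rangle\theta''\qquad(v\in H'').$$

The contractions of $u\wedge\theta''$ and $u\wedge\theta$ are $(h-1)u$ and $hu$. So if $\kappa=0$, the push along $u$ has image under $\tau$ equal, up to the same sign, to
$$E_u=D_u-t\ad u,\qquad t=(h-1)/h .$$
Centrality then forces $N=\sum_i[E_{a_i},E_{b_i}]$ to commute with every $E_u$.

Let $\Theta$ be the derivation that is zero on $H'$ and equals $\ad\theta''$ on $H''$. The formula for $D_u$ gives
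$$\sum_i[D_{a_i},D_{b_i}]=(2-2h)\Theta,\qquad\sum_i(D_{a_i}b_i-D_{b_i}a_i)=(2-2h)\theta''.$$
Hence
$$N=(2-2h)\Theta+\bigl(t^2+(2h-2)t\bigr)\ad\theta''.$$
Both $\Theta$ and $\ad\theta''$ commute with $D_u$. Therefore
$$[N,E_u]=-t\ad(Nu)=t\,(1-h^{-2})\ad[\theta'',u].$$
For $u\neq0$, the element $[\theta'',u]$ is not of the form $[\theta,w]$ in the free Lie algebra, so it is nonzero in $\p$. Since $\p$ has trivial center and $h\geq2$, we get $[N,E_u]\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mcg}]
By Lemma~\ref{lem:handle}, $n\geq1$ and some $\lambda_j$ is nonzero. The subgroup that pushes the $j$th point is sent by $\rho$ into the inner automorphisms. Since $s$ is unramified where marked points collide, this defines an endomorphism $\phi$ of $\Delta$. It is the map induced by $s$ on the geometric fundamental group of $X_j$, and the corresponding map for $s_{x_j}$ is the identity.

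On this subgroup, $\tau_0$ and the $\kappa_i$ with $i\neq j$ vanish. So $\phi$ acts on $H$ as multiplication by $\lambda_j$. For $\varphi\in\I_{g,n}$ we have $\phi\circ\rho_j(\varphi)=\rho(\varphi)\circ\phi$. Modulo the third term of the lower central series, this says that
$$\lambda_j^2\,\tau_j(\varphi)=\lambda_j\,\tau(\varphi).$$
Comparing the components in $\Lambda^3_0H$ gives $\lambda_j=1$.
\end{proof}

\section{The Proof of Theorems \ref{thm:main} and \ref{thm:rigid}}\label{sec:proof}
Now $k$ is an arbitrary field of characteristic $p$, and sections are pro-$\L$ sections.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Put $K=F(B)$ and $\Delta=\pi_1(X_{\bar F})^{\L}$, and regard $s$ and $s_x$ as homomorphisms $G_K\to\Pi_X^{\L}$ over $G_F$. Let $N\subset\Delta$ be an open characteristic subgroup. It defines a Galois \'etale cover $Y\to X_{\bar F}$ with group $G=\Delta/N$, and $N^\prol=\Delta_Y$ because $\ell\in\L$. The group
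$$\G=\{\gamma\in G_{\bar F(B)}:s(\gamma)\in N,\ s_x(\gamma)\in N\}$$
is open in $G_{\bar F(B)}$ and normal in $G_K$. It defines a possibly ramified cover $B'\to B_{\bar F}$.

Choose a finite extension $F'$ of $\bar kF$ over which these covers are defined, with $B'$ smooth, and such that $s$ and $s_x$ send $G_{F'(B')}$ into the fundamental group of $Y$. Then $s_x$ comes from a lift $y:B'\to Y$ of $x$, and $s$ gives a pro-$\ell$ section of $Y$ over $F'(B')$. By Corollary~\ref{cor:unram}, this section is unramified at every closed point of $B'$. So it defines a homomorphism $\phi:\Pi_{B'}\to\Pi_Y$, and Proposition~\ref{prop:key} applies. We obtain $\sigma\in\Delta$ such that $s$ and $\sigma s_x\sigma^{-1}$ induce the same homomorphism
$$\G\to H_1(Y_{\bar F},\Ql).$$
Its image spans the target, since $y$ is nonconstant.

Let $\gamma\in G_K$. This homomorphism intertwines conjugation by $\gamma$ with the action of $s(\gamma)$, and also with the action of $\sigma s_x(\gamma)\sigma^{-1}$. So these two elements act in the same way on $H_1(Y_{\bar F},\Ql)$. They differ by an element of $\Delta$, and $G$ acts faithfully on this homology group because $Y$ has genus at least $2$. Hence
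$$s(\gamma)\equiv\sigma s_x(\gamma)\sigma^{-1}\pmod N\qquad\text{for all }\gamma\in G_K .$$
The elements $\sigma$ with this property form a nonempty closed subset of $\Delta$, which shrinks with $N$. The group $\Delta$ is finitely generated, so its open characteristic subgroups intersect trivially. By compactness, a single $\sigma$ works for all $N$, and $s=\sigma s_x\sigma^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s$ be a pro-$\L$ section, and choose $\ell\in\L$ different from $p$. Apply Proposition~\ref{prop:mcg} to the induced pro-$\ell$ section over $\bar kK$. It shows that $n\geq1$ and that, for some $j$, the hypothesis of Theorem~\ref{thm:rigid} holds with $F=F_j$, $B=X=X_j$ and $x=x_j$. The curve $X_j$ has variation $3g-3\geq2$. So $s$ is conjugate to $s_{x_j}$.

For $i\neq j$, the point $x_i$ is defined over $F_j$. Thus $s_{x_i}$ is trivial on $G_{\bar F_j(X_j)}$, while $s_{x_j}$ is not. So the $n$ tautological classes are distinct.
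\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $z$ be a point of $C$ over a finite purely inseparable extension of $K$. By Theorem~\ref{thm:main}, $s_z$ is conjugate to some $s_{x_j}$. Over $\bar F_j$, the points $z$ and $x_j$ define two morphisms from a purely inseparable cover of $X_j$ to $X_j$. They induce the same nonzero map on $\ell$-adic homology, and hence the same map on Jacobians. So they differ by a translation of the Jacobian that preserves $X_j$. In genus at least $2$ such a translation is trivial, so $z=x_j$. The section conjecture is now Theorem~\ref{thm:main} with $\L$ the set of all primes.
\end{proof}

\end{document}
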